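\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{C^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\T}{\mathsf{T}}
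\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\DMod}{DMod}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Crystals and $\cD$-modules on singular spaces]{Crystals and $\cD$-modules on singular spaces in Derived Differential Supergeometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi identified quasi-coherent sheaves on the de Rham stack of a smooth supermanifold with $\cD$-modules. We extend this theorem to all derived supermanifolds and to all closed subsets of manifolds. More generally, let $X$ be a closed derived subscheme of a supermanifold $\cM$ whose ideal is locally generated by a continuous linear image of a Fr\'echet space; finitely generated ideals and closed ideals have this property. We prove that $\QC(X_{dR})$ is equivalent to the $\infty$-category of $\cD_\cM$-modules which are derived complete along $X$.

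For a derived supermanifold, this is also the $\infty$-category of modules over an explicit dg-algebra of differential operators. For a closed subset, the ideal need not be finitely generated, even up to radical. We replace finite generation by an analytic theorem on countable families of smooth functions. Finally, we show by an example in the plane that the result is false for arbitrary ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a non-transverse intersection, a critical locus or a general closed subset of a manifold, it is not clear which ring of differential operators one should use. The de Rham stack $X_{dR}$, however, is defined for every such space $X$. So is the $\infty$-category $\QC(X_{dR})$ of its quasi-coherent sheaves, which we call \emph{crystals} on $X$. The main theorem of Carchedi's paper \cite{Car} is an equivalence
$$\QC(\cM_{dR})\simeq\DMod(\cM)$$
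for a smooth supermanifold $\cM$. In this article we describe crystals by $\cD$-modules when the space is singular or derived.

In algebraic geometry, crystals on a singular scheme are $\cD$-modules on a smooth ambient scheme which satisfy a support condition. This is Kashiwara's lemma in the form given by Gaitsgory and Rozenblyum \cite{GR}. Descriptions by dg-algebras of differential operators were given by Yang \cite{Yang}, Jiang \cite{Jiang} and Jeffries et al.\ \cite{JMMPQ}, and Dang \cite{Dang} treats algebraic superstacks. In the smooth setting, de Rham spaces were studied by Borisov and Kremnizer \cite{BK}. The closest work on singular spaces is that of Taroyan \cite{Tar}, who identifies the \emph{functions} on the de Rham stack of a derived manifold with its completed derived de Rham cohomology.

The usual comparison between complete modules and sheaves on a formal completion assumes a finitely generated ideal; see \cite{GH} for a recent general account. This is a serious restriction in differential geometry, since the ideal of a half-line in $\R$ is already not finitely generated. Most of our work goes into removing it.

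\subsection{Organization and Main Results}

In Section \ref{sec:ideals} we study ideals \emph{of Fr\'echet type}, that is, ideals of smooth functions generated by a continuous linear image of a Fr\'echet space. We show that if $I\subset\Ci(\R^n)$ is of Fr\'echet type and $\fa\subset I$ is countably generated, then
$$\fa^{4n+3}\subset(g_1,\dots,g_{4n+1})\quad\text{for some } g_j\in I.$$

In Section \ref{sec:closed} we define closed subschemes of Fr\'echet type. They include all derived supermanifolds and all closed subsets of manifolds. A sheaf of modules $F$ is \emph{complete along} a closed subscheme if $\lim(\cdots\xrightarrow{f}F\xrightarrow{f}F)=0$ for every even local section $f$ of its ideal.

In Section \ref{sec:descent} we deduce a descent theorem for these closed embeddings. In Section \ref{sec:dR} we apply it to formal completions and de Rham stacks. These sections do not use Carchedi's equivalence. Combining them with it, we obtain our main result in Section \ref{sec:dmod}:

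\begin{theorem*}[Theorem \ref{thm:main}]
Let $X$ be a closed subscheme of Fr\'echet type of a supermanifold $\cM$. The restriction functor $\DMod(\cM)\to\QC(X_{dR})$ has a fully faithful right adjoint, which gives an equivalence
$$\QC(X_{dR})\simeq\DMod(\cM)^\wedge_X$$
with the $\infty$-category of $\cD_\cM$-modules complete along $X$.
\end{theorem*}

For $X=\cM$ this is the theorem of \cite{Car}. For derived supermanifolds there are two further descriptions:

\begin{theorem*}[Theorem \ref{thm:koszul} and Corollary \ref{cor:dsm}]
Every derived supermanifold $X$ has a closed embedding in some $\cM=\R^{n|q}$ for which
$$\QC(X_{dR})\simeq\DMod(\cM)^{\mathrm{tors}}_X\simeq\Mod_{\cD_K}.$$
Here the middle term consists of the $\cD$-modules which are torsion along $X$, and $\cD_K$ is the dg-algebra of differential operators on the Koszul complex $K$ of the even equations of $X$.
\end{theorem*}

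If $X$ is the derived zero locus of a section of an even vector bundle, or a manifold with corners, we find that crystals are modules over the differential operators of $X$ itself, compatibly with the forgetful functors to $\QC(X)$. For general derived supermanifolds no sheaf of algebras has this property (Example \ref{ex:u}).

It is natural to ask whether the main theorem holds with no hypothesis on the ideal. In Section \ref{sec:counter} we show that it does not:

\begin{theorem*}[Theorem \ref{thm:counter}]
There is a classical closed $\Ci$-subscheme $X\subset\R^2$ for which the right adjoint of $\DMod(\R^2)\to\QC(X_{dR})$ is not fully faithful, and $\DMod(\R^2)^\wedge_X\to\QC(X_{dR})$ is not an equivalence.
\end{theorem*}

We do not claim that the Fr\'echet condition is necessary, and we do not treat infinite-dimensional spaces.

\section{Ideals of smooth functions}\label{sec:ideals}

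\begin{definition}
Let $\cM$ be a supermanifold. An ideal of $\Ci(\cM)$ is \textbf{of Fr\'echet type} if it is generated by the image of a continuous linear map $E\to\Ci(\cM)$, with $E$ a Fr\'echet space.
\end{definition}

Finitely generated ideals are of Fr\'echet type, with $E$ finite dimensional. So are closed ideals, with $E$ the ideal itself. The class is stable under finite sums and under extension along smooth maps.

\subsection{A division lemma}

A smooth function $F:\C^n\to\C$ is \textbf{almost analytic} if $\db F$ vanishes to infinite order on $\R^n$. Every $f\in\Ci_c(\R^n)$ has an almost analytic extension supported in any given neighborhood of its support. To construct one, apply Borel's theorem to $\sum_\alpha\partial^\alpha f(x)(\sqrt{-1}\,y)^\alpha/\alpha!$ and cut off.

The next lemma is a statement of Brian\c{c}on--Skoda type. Its proof is Berndtsson's division formula \cite{Ber}, in the formalism of Andersson \cite{And}, with almost analytic generators in place of holomorphic ones. See \cite{And2} for related division of smooth functions by holomorphic ones. We do not try to optimize the exponent.

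\begin{lemma}\label{lem:div}
Let $G_1,\dots,G_r,H$ be compactly supported almost analytic functions on $\C^n$ whose restrictions $g_1,\dots,g_r,h$ to $\R^n$ are real. Write $|G|^2=\sum|G_j|^2$. Suppose that there are constants with
$$|H|\le C|G|^{2n+1},\qquad|\db H(\zeta)|\le C_m|G(\zeta)|^{2n+1}|\im\zeta|^m\quad\text{for all }m\ge0.$$
Then $h$ lies in the ideal $(g_1,\dots,g_r)$ of $\Ci(\R^n)$.
\end{lemma}

\begin{proof}
We first find smooth functions $\gamma_{jk}$ on $\C^n\times\R^n$ with
\begin{equation}\label{eq:hefer}
G_j(\zeta)-g_j(x)=\sum_k\gamma_{jk}(\zeta,x)(\zeta_k-x_k).
\end{equation}
Integrate $dG_j$ along the segment from $x$ to $\zeta$. The contribution of $\partial G_j$ has the required form. The contribution $\rho_j(\zeta,x)$ of $\db G_j$ vanishes to infinite order where $\zeta$ is real, and in particular where $\zeta=x$. Hence $\rho_j/|\zeta-x|^2$ is smooth. Since $|\zeta-x|^2=\sum_k(\bar\zeta_k-x_k)(\zeta_k-x_k)$, the function $\rho_j$ also has the required form.

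Fix $x\in\R^n$ and consider forms in $\zeta$. Let $\delta$ be contraction with $2\pi\sqrt{-1}\sum(\zeta_k-x_k)\partial/\partial\zeta_k$. Then $\nabla=\delta-\db$ is an odd derivation with $\nabla^2=0$. Put
$$b=\frac{\partial|\zeta-x|^2}{2\pi\sqrt{-1}\,|\zeta-x|^2},\qquad u=\sum_{k=1}^nb\wedge(\db b)^{k-1}.$$
The form $u$ is locally integrable, and the Bochner--Martinelli formula says that $\nabla u=1-[x]$, where $[x]$ is the Dirac current \cite{And}. Let $W=\sum_kW_{k,k}$ be a smooth form with $\nabla W=0$ and $W_{0,0}(x)=1$. Then
$$\nabla(Hu\wedge W)=-\db H\wedge u\wedge W+HW-h(x)[x].$$
The $(n,n)$-component of the left side is $\db$ of a compactly supported current. Integrating $(n,n)$-components therefore gives
\begin{equation}\label{eq:kop}
h(x)=\int HW-\int\db H\wedge u\wedge W.
\end{equation}

For $\epsilon>0$ set
$$\sigma_j^\epsilon=\frac{\overline{G_j(\zeta)}}{|G(\zeta)|^2+\epsilon},\qquad Q_\epsilon=\frac1{2\pi\sqrt{-1}}\sum_{j,k}\sigma^\epsilon_j\gamma_{jk}\,d\zeta_k.$$
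We may take $W=W_\epsilon=(1-\nabla Q_\epsilon)^{n+1}$ in \eqref{eq:kop}. By \eqref{eq:hefer},
$$W_\epsilon=\sum_{k=0}^n\binom{n+1}kw_\epsilon^{\,n+1-k}(\db Q_\epsilon)^k,\qquad w_\epsilon=\frac\epsilon{|G|^2+\epsilon}+\sum_j\sigma_j^\epsilon\,g_j(x).$$
Both $H$ and $\db H$ vanish outside the bounded open set $\Omega=\{G\ne0\}$. On $\Omega$ we have $\sigma_j^\epsilon,w_\epsilon=O(|G|^{-1})$ and $\db Q_\epsilon=O(|G|^{-2})$, uniformly in $\epsilon$. Thus $W_\epsilon=O(|G|^{-2n-1})$, and by dominated convergence we may set $\epsilon=0$. We obtain $h=\sum a_jg_j$, where
\begin{gather*}
a_j(x)=\int_{\Omega\setminus\R^n}\big(HV_j-\db H\wedge u\wedge V_j\big),\\
V_j=\sigma_j^0\sum_{k=0}^n\binom{n+1}kw_0^{\,n-k}(\db Q_0)^k.
\end{gather*}
The functions $\sigma_j^0$ do not depend on $x$. So every $x$-derivative of $V_j$ is again $O(|G(\zeta)|^{-2n-1})$, locally uniformly in $x$. Every $x$-derivative of $u$ is bounded by a negative power of $|\zeta-x|$, and hence of $|\im\zeta|$. By hypothesis, then, every $x$-derivative of the integrand is bounded, locally uniformly in $x$. It follows that $a_j$ is smooth. Now take real parts.
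\end{proof}

\subsection{Countably generated subideals}

We produce the functions $G_j$ by a random projection. The argument is the one used for H\"older--Ma\~n\'e projections by Hunt and Kaloshin \cite{HK}.

\begin{lemma}\label{lem:random}
Let $F_1,F_2,\dots:\C^n\to\C$ be Lipschitz functions supported in a common ball, whose Lipschitz constants have finite sum $L$. Let $t_{ij}$, for $i\ge1$ and $1\le j\le4n+1$, be independent and uniform in $[0,1]$, and put $G_j=\sum_it_{ij}F_i$. Almost surely, for every $i$ there is a constant $C_i$ with $|F_i|^2\le C_i|G|$ on $\C^n$.
\end{lemma}

\begin{proof}
Fix $i$, and let $S_m=\{|F_i|\ge2^{-m}\}$. Choose a $4^{-m}$-net in $S_m$ with $O(2^{4nm})$ points. Let $\zeta$ be one of them. If all variables other than $t_{ij}$ are fixed, the inequality $|G_j(\zeta)|\le(L+1)4^{-m}$ confines $t_{ij}$ to an interval of length at most $2(L+1)2^{-m}$. These events are independent for different $j$. So the probability that all $4n+1$ of them occur at some point of the net is
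$$O\big(2^{4nm}\,2^{-(4n+1)m}\big)=O(2^{-m}).$$
Each $G_j$ is $L$-Lipschitz. By the Borel--Cantelli lemma, there is almost surely an $m_0$ such that $|G|\ge4^{-m}$ on $S_m$ for all $m\ge m_0$. Then $|F_i|^2\le4|G|$ on $S_m\setminus S_{m-1}$ for $m>m_0$. On $S_{m_0}$, the function $|F_i|$ is bounded above and $|G|$ is bounded below.
\end{proof}

\begin{proposition}\label{prop:count}
Let $I\subset\Ci(\R^n)$ be of Fr\'echet type, and let $\fa\subset I$ be a countably generated ideal. There are $g_1,\dots,g_{4n+1}\in I$ with $\fa^{4n+3}\subset(g_1,\dots,g_{4n+1})$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Let the image of $\lambda:E\to\Ci(\R^n)$ generate $I$, and let $p_1\le p_2\le\cdots$ be seminorms defining the topology of $E$. After enlarging $\fa$, it is generated by functions $f_i=\lambda(v_i)$, $i\ge1$.

For $\nu\ge1$ choose $\chi_\nu\in\Ci_c(\R^n)$ equal to $1$ on the ball of radius $\nu$. Choose almost analytic extensions $F_{\nu,i}$ of $\chi_\nu f_i$, supported in a ball depending only on $\nu$. For each $i$, rescale $v_i$ and all the $F_{\nu,i}$ by one positive constant, so that
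$$p_i(v_i)\le2^{-i},\qquad\|F_{\nu,i}\|_{C^i}\le2^{-i}\quad\text{for }\nu\le i.$$
Pick $(t_{ij})$ satisfying the conclusion of Lemma \ref{lem:random} for all $\nu$ at once, and set $g_j=\lambda(\sum_it_{ij}v_i)\in I$. The series $G_{\nu,j}=\sum_it_{ij}F_{\nu,i}$ converges with all its derivatives. Its sum is thus an almost analytic extension of $\chi_\nu g_j$.

Let $h$ be a product of $4n+3$ of the $f_i$, and let $H$ be the corresponding product of the $F_{\nu,i}$. Any $4n+2$ factors of $H$ have product $O(|G_\nu|^{2n+1})$, and $\db F_{\nu,i}=O(|\im\zeta|^m)$ for all $m$. By the Leibniz rule, Lemma \ref{lem:div} applies. Hence $\chi_\nu^{4n+3}h\in(g_1,\dots,g_{4n+1})$ for every $\nu$. A partition of unity gives $h\in(g_1,\dots,g_{4n+1})$.
\end{proof}

\subsection{Flat functions}

For a closed set $Z\subset\R^n$, let $\fm_Z^\infty\subset R=\Ci(\R^n)$ be the closed ideal of functions which are flat (vanish to infinite order) on $Z$. Tougeron's lemma \cite[V.2.4]{Tou} states that any countably many elements of $\fm_Z^\infty$ lie in $g\,\fm_Z^\infty$ for some $g\in\fm^\infty_Z$ which is positive off $Z$. We record a well-known consequence.

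\begin{lemma}\label{lem:flat}
The ideal $\fm=\fm_Z^\infty$ is a flat $R$-module and $\fm^2=\fm$. Consequently $R/\fm\otimes^{\mathbb L}_RR/\fm\simeq R/\fm$.
\end{lemma}

\begin{proof}
Tougeron's lemma gives $\fm^2=\fm$ at once. Given a relation $\sum a_if_i=0$ with $f_i\in\fm$, write $f_i=h_ig$ with $g$ as above and $h_i\in\fm$. Then $\sum a_ih_i$ vanishes both on and off $Z$. This is the equational criterion for flatness.
\end{proof}

\section{Closed subschemes and complete modules}\label{sec:closed}

\subsection{The derived topos}

We work in the framework of \cite[\S\S6--10]{Car}. Thus $\mathbf H$ is the $\infty$-topos of sheaves on a small site $\sD$ of affine derived $\Ci$-superschemes. The site contains the derived supermanifolds, which are the spectra of finitely presented algebras. It is closed under open subschemes, finite limits, retracts, truncation and reduction.

We assume that every algebra $A$ in $\sD$ has finitely generated $\pi_0A$. This is the generality in which reduction is shown to be a left adjoint in \cite[\S3]{Car}, and any set of such algebras lies in such a site. The underlying space $|T|$ of an object $T\in\sD$ is then a closed subset of a Euclidean space. A \emph{scheme} is a derived $\Ci$-superscheme covered by objects of $\sD$. From now on, modules are unbounded complexes of super vector spaces, and tensor products and limits are derived.

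We use the following facts from \cite[\S\S9--10]{Car}.
\begin{itemize}
\item[i)] The functor $\QC$ sends colimits in $\mathbf H$ to limits. For a scheme $T$, $\QC(T)$ is the $\infty$-category of all sheaves of $\cO_T$-modules on $|T|$.
\item[ii)] We have $X_{dR}(A)=X(A_{red})$, where $A_{red}$ is the even part of $\pi_0A$ modulo its locally nilpotent elements. The functor $X\mapsto X_{dR}$ preserves limits and colimits.
\item[iii)] For a supermanifold, the unit $\eta:\cM\to\cM_{dR}$ is an effective epimorphism.
\end{itemize}

\subsection{Closed subschemes}

\begin{definition}
A map $\iota:X\to\cM$ from a scheme to a supermanifold is a \textbf{closed embedding} if it is a homeomorphism onto a closed subset and $\cO_\cM\to\iota_*\pi_0\cO_X$ is surjective. The kernel $\cI$ of this map is the \textbf{ideal} of $X$. We say that $X$ is \textbf{of Fr\'echet type} if $\cI$ is locally generated by an ideal of Fr\'echet type.
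\end{definition}

No condition is placed on the higher homotopy sheaves of $\cO_X$.

\begin{remark}
The condition does not depend on the embedding. Given a second embedding in $\cM'$, choose locally maps $\phi:\cM'\to\cM$ and $\psi:\cM\to\cM'$ compatible with the two embeddings of the classical truncation of $X$. By Hadamard's lemma, the second ideal is generated by $\phi^*\cI$ and the functions $z-\phi^*\psi^*z$, where $z$ runs through coordinates on $\cM'$.
\end{remark}

\begin{example}\label{ex:types}
A derived supermanifold $\Spec A$ is of Fr\'echet type, since a finite presentation of $\pi_0A$ gives a closed embedding in some $\R^{n|q}$ with finitely generated ideal.

Any closed subset of a manifold, with the ideal of all functions vanishing on it, is of Fr\'echet type. More generally, so is the subscheme defined by any closed ideal. These are the local models of the differentiable spaces of \cite{NS}.
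\end{example}

\begin{lemma}\label{lem:bc}
Let $M=\R^n$, $R=\Ci(M)$ and $X=\Spec(R/I)$. Let $T=\Spec A\to M$ be a map, with $\pi_0A$ finitely generated. Then $|T\times_MX|$ is a closed subset of $|T|$, and the direct image of its structure sheaf is $R/I\otimes_R\cO_T$. Hence modules on $T\times_MX$ are the same as $R/I$-modules in the $R$-linear $\infty$-category of modules on $T$.
\end{lemma}

\begin{proof}
Since $R\to R/I$ is surjective, $R/I$ has a cofibrant model obtained from $R$ by adjoining generators of strictly negative degree. Pushing out in dg-$\Ci$-superalgebras adjoins the same generators to $A$, and no new element of degree zero appears. So the pushout is the algebraic tensor product $R/I\otimes_RA$. The same holds for every localization $A[a^{-1}]$. As $\pi_0A\to\pi_0(R/I\otimes_RA)$ is surjective, the claim follows from the construction of $\Spec$.
\end{proof}

\subsection{Complete modules}

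For a sheaf of modules $F$ and an even function $f$, put
$$\T_fF=\lim(\cdots\xrightarrow fF\xrightarrow fF),\qquad F[f^{-1}]=\colim(F\xrightarrow fF\xrightarrow f\cdots).$$
We call $F$ \textbf{$f$-complete} if $\T_fF=0$, and \textbf{$f$-torsion} if $F[f^{-1}]=0$. Both conditions are local. If $F$ is linear over a commutative ring $R$, the set of $f\in R$ satisfying either one of them is a radical ideal. For completeness this is \cite[Tag 091Q]{Stacks}, applied to the sections of $F$. We call $F$ \textbf{$I$-complete} if it is $f$-complete for every $f\in I$.

\begin{definition}
Let $X\subset\cM$ have ideal $\cI$. An $\cO_\cM$-module $F$ is \textbf{complete} (respectively \textbf{torsion}) \textbf{along $X$} if $F|_U$ is $f$-complete (respectively $f$-torsion) for every open $U$ and every even $f\in\cI(U)$.
\end{definition}

It suffices to test the even members of a set of homogeneous generators of $\cI$, since odd functions are nilpotent. We write $K(g)$ for the Koszul complex of even functions $g=(g_1,\dots,g_r)$.

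\begin{lemma}\label{lem:nak}
Suppose that $F$ is $g_j$-complete for all $j$, or $g_j$-torsion for all $j$. If $K(g)\otimes F=0$, then $F=0$.
\end{lemma}

\begin{proof}
Both conditions pass to cofibers, so by induction we may assume $r=1$. Then $g_1$ acts invertibly, and $\T_{g_1}F\simeq F\simeq F[g_1^{-1}]$.
\end{proof}

\section{Descent along closed embeddings}\label{sec:descent}

\begin{definition}
A functor $L:\mathscr A\to\mathscr B$ is a \textbf{reflection onto} a full subcategory $\mathscr A'\subset\mathscr A$ if it has a fully faithful right adjoint with essential image $\mathscr A'$.
\end{definition}

\begin{remark}\label{rmk:refl}
Equivalently, $L|_{\mathscr A'}$ is an equivalence, and $\Map(a,a')\to\Map(La,La')$ is an equivalence for all $a\in\mathscr A$ and $a'\in\mathscr A'$. Hence a limit of reflections $\mathscr A_\alpha\to\mathscr B_\alpha$ is a reflection onto $\lim\mathscr A'_\alpha$, provided that the transition functors preserve the subcategories $\mathscr A_\alpha'$.
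\end{remark}

In this section we fix $R=\Ci(\R^n)$ and a map $T\to\R^n$ with $T\in\sD$. We write $\sC=\QC(T)$, and unadorned tensor products are over $R$.

\begin{lemma}\label{lem:omega}
The $\infty$-category $\sC$ is $\omega_1$-compactly generated, and countable limits in $\sC$ commute with $\omega_1$-filtered colimits.
\end{lemma}

\begin{proof}
Every open subset of $|T|$ is Lindel\"of. So the sheaf condition can be tested on countable covers, where it involves only countable limits. It follows that $\omega_1$-filtered colimits of sheaves, like limits, are computed on sections. This gives the second claim. It also shows that the shifts and parity shifts of the generators $j_!\cO_U$, for $j:U\hookrightarrow|T|$ open, are $\omega_1$-compact.
\end{proof}

For an ideal $\fa\subset R$, consider the cosimplicial algebra $B_\fa^m=(R/\fa)^{\otimes(m+1)}$. Let $\sS_\fa$ be the $\infty$-category of $B_\fa^\bullet$-modules in cosimplicial objects of $\sC$. For $P\in\sS_\fa$ and $\phi:[l]\to[m]$, put
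$$D^\fa_\phi(P)=\cofib\big(B^m_\fa\otimes_{B^l_\fa}P^l\to P^m\big)\in\Mod_{B^m_\fa}(\sC).$$
The objects on which all $D_\phi^\fa$ vanish form the $\infty$-category of descent data
$$\Desc_\fa\simeq\lim_{[m]\in\Delta}\Mod_{B_\fa^m}(\sC).$$
The functor $p_\fa^*F=B_\fa^\bullet\otimes F$ takes values in $\Desc_\fa$, and its right adjoint is $\Tot$. Elements of $\fa$ act by zero on each $P^m$, so $\Tot P$ is always $\fa$-complete.

We begin with ideals that are nearly finitely generated. The argument here is the standard one for nilpotent descent \cite[\S3]{Mat}; compare \cite{Bha,HLP}.

\begin{proposition}\label{prop:fg}
Suppose that $\fa^d\subset(g_1,\dots,g_r)\subset\fa$ for some $d$ and $g_j$. Then $p_\fa^*:\sC\to\Desc_\fa$ is a reflection onto the $\fa$-complete modules.
\end{proposition}

\begin{proof}
Write $B=R/\fa$ and $K=K(g)$. The complex $K$ is bounded and $\fa^d$ kills its cohomology. So $K$ is a finite extension of shifts of $B$-modules. Every $B$-module $Q$ is a retract of $B\otimes Q$ over $R$. Thus $K$ lies in the thick tensor ideal of $\Mod_R$ generated by $B$.

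Let $N\in\Desc_\fa$. Consider the $R$-modules $Q$ for which
$$Q'\otimes\Tot(Q\otimes N)\to\Tot(Q'\otimes Q\otimes N)$$
is an equivalence for all $Q'$. They form a thick tensor ideal. It contains $B$, because $B\otimes N^\bullet\simeq N^{\bullet+1}$ is split, with limit $N^0$. Hence it contains $K$. Since $K$ is perfect, it follows that
$$B\otimes\Tot N\to\Tot(B\otimes N)\simeq N^0$$
becomes an equivalence after tensoring with $K$. Both sides are $\fa$-complete, so this map is an equivalence by Lemma \ref{lem:nak}. It is the degree zero part of the counit. Therefore $\Tot$ is fully faithful on $\Desc_\fa$.

If $F$ is $\fa$-complete, the fiber $F'$ of $F\to\Tot p_\fa^*F$ is $\fa$-complete, and $B\otimes F'=0$. Hence $K\otimes F'=0$, and so $F'=0$.
\end{proof}

To pass to larger ideals, we use a countable approximation argument of the kind familiar from the theory of accessible categories \cite[\S5.4]{HTT}.

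\begin{theorem}\label{thm:descent}
If $I\subset R$ is of Fr\'echet type, then $p_I^*:\sC\to\Desc_I$ is a reflection onto the $I$-complete modules.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the poset of countably generated ideals $\fb\subset I$ which satisfy the hypothesis of Proposition \ref{prop:fg}. If $\fa\subset I$ is countably generated, Proposition \ref{prop:count} gives a finitely generated $J\subset I$ containing a power of $\fa$, and then $\fa+J\in\Lambda$. Hence $\Lambda$ is $\omega_1$-filtered with union $I$, and $B_I^\bullet=\colim_\Lambda B_\fb^\bullet$. If $F$ is $I$-complete, Lemma \ref{lem:omega} and Proposition \ref{prop:fg} give
$$\Tot p_I^*F\simeq\colim_{\fb\in\Lambda}\Tot p_\fb^*F\simeq F.$$
So the unit is an equivalence on $I$-complete modules, and in particular on the image of $\Tot$. By a triangle identity, $\Tot$ sends the counit to an equivalence. It remains to show that $\Tot N\neq0$ for every nonzero $N\in\Desc_I$.

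Each $\sS_\fa$ is generated by the $\omega_1$-compact objects
$$[m]\mapsto\bigoplus_{[l]\to[m]}B_\fa^m\otimes F,\qquad l\ge0,\quad F\in\sC\ \ \omega_1\text{-compact},$$
which corepresent the functors $P\mapsto\Map(F,P^l)$. The functors $D_\phi^\fa$ preserve colimits and send these generators to $\omega_1$-compact objects. Hence they preserve all $\omega_1$-compact objects. They also commute with extension of scalars along $B_\fa^\bullet\to B_\fb^\bullet$.

We construct ideals $\fa_0\subset\fa_1\subset\cdots$ in $\Lambda$, $\omega_1$-compact objects $P_k\in\sS_{\fa_k}$, and compatible $B_{\fa_k}^\bullet$-linear maps $P_k\to P_{k+1}\to N$, such that all the maps
\begin{equation}\label{eq:null}
D_\phi^{\fa_k}(P_k)\to D_\phi^{\fa_{k+1}}(P_{k+1})
\end{equation}
are null as $B^m_{\fa_k}$-linear maps. Start with $\fa_0=0$ and any non-null map $P_0\to N$ from an $\omega_1$-compact object of $\sS_0$. Suppose that $P_k\to N$ has been constructed. We have
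$$\colim_{\fa_k\subset\fb\in\Lambda}D_\phi^\fb(N)\simeq D_\phi^I(N)=0,$$
and there are only countably many $\phi$. So there is an $\fa_{k+1}\supset\fa_k$ in $\Lambda$ for which all the maps $D_\phi^{\fa_k}(P_k)\to D_\phi^{\fa_{k+1}}(N)$ are null. In $\sS_{\fa_{k+1}}$, the object $N$ is the $\omega_1$-filtered colimit of the $\omega_1$-compact objects $P'$ equipped with a factorization $P_k\to P'\to N$. By the same reasoning, one of these makes all the maps \eqref{eq:null} null. Call it $P_{k+1}$.

Choose $\fb\in\Lambda$ containing every $\fa_k$, and let
$$P=\colim_kB_\fb^\bullet\otimes_{B_{\fa_k}^\bullet}P_k.$$
Each $D_\phi^\fb(P)$ is a sequential colimit along null maps, so it vanishes. Thus $P\in\Desc_\fb$, and $P\simeq p_\fb^*F$ for some $F$ by Proposition \ref{prop:fg}. The map $P\to N$ in $\sS_\fb$ is not null, because $P_0\to N$ factors through it. Its adjoint $F\to\Tot N$ is therefore not null, and $\Tot N\ne0$.
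\end{proof}

\section{Formal Completions and the de Rham Stack}\label{sec:dR}

The formal completion of a manifold $M$ along a closed subscheme $X$ is $\widehat M_X=M\times_{M_{dR}}X_{dR}$. Let $M=\R^n$ and $X=\Spec(R/I)$. By the definition of $X_{dR}$, the map $\widehat M_X\to M$ is a monomorphism. A map $T\to M$ factors through it exactly when every element of $I$ is locally nilpotent on $T$.

Let $X_\bullet$ be the \v Cech nerve of $X\to M$. Each $X_m\to M$ factors through $\widehat M_X$. Since colimits in $\mathbf H$ are universal, we have
\begin{equation}\label{eq:univ}
X_m\simeq\colim_{T\to\widehat M_X}T\times_MX_m,\qquad T\in\sD.
\end{equation}

\begin{proposition}\label{prop:formal}
If $I$ is of Fr\'echet type, then $\QC(M)\to\QC(\widehat M_X)$ is a reflection onto the $I$-complete modules.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bc} and Theorem \ref{thm:descent}, for each $T\to M$ the functor
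$$\QC(T)\to\lim_\Delta\QC(T\times_MX_\bullet)$$
is a reflection onto the $I$-complete modules. If $T$ maps to $\widehat M_X$, every module on $T$ is $I$-complete, so this functor is an equivalence. Taking the limit over such $T$ and using \eqref{eq:univ}, we get $\QC(\widehat M_X)\simeq\lim_\Delta\QC(X_\bullet)$. Now take $T=M$.
\end{proof}

\begin{theorem}\label{thm:crys}
Let $\iota:X\to\cM$ be a closed embedding of Fr\'echet type. Then
$$\iota_{dR}^*:\QC(\cM_{dR})\to\QC(X_{dR})$$
is a reflection onto the crystals $F$ such that $\eta^*F$ is complete along $X$.
\end{theorem}

\begin{proof}
Choose a sufficiently fine open cover of $\cM$ whose nonempty finite intersections are superspaces $\R^{n|q}$. The functor $\QC((-)_{dR})$ sends colimits to limits, and completeness is local. By Remark \ref{rmk:refl}, we may therefore assume that $\cM=M\times\R^{0|q}$, with $M=\R^n$, and that $\cI$ is generated by an ideal of Fr\'echet type.

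Let $I\subset R=\Ci(M)$ be the image of this ideal, which is again of Fr\'echet type. Then $\bar X=\Spec(R/I)$ is the classical truncation of $X\times_\cM M$. Reduced algebras are classical and even, so $M_{dR}\simeq\cM_{dR}$ and $\bar X_{dR}\simeq X_{dR}$. The map $\eta_\cM$ factors through the projection to $M$. Hence $\eta_\cM^*F$ is the tensor product of $\eta_M^*F$ with a finite-dimensional exterior algebra. An even function on $\cM$ differs from its restriction to $M$ by a nilpotent. So $\eta_\cM^*F$ is complete along $X$ if and only if $\eta_M^*F$ is $I$-complete. We may thus assume that $\cM=M$ and $X=\bar X$.

Let $\check M_\bullet$ be the \v Cech nerve of $M\to M_{dR}$, and put $\check X_m=\check M_m\times_{M_{dR}}X_{dR}$. Then $\iota_{dR}^*$ is the limit over $\Delta$ of the restriction functors
$$L_m:\QC(\check M_m)\to\QC(\check X_m).$$
The stack $\check M_m$ is the formal completion of $M^{m+1}$ along the diagonal $\delta:M\to M^{m+1}$, whose ideal is generated by independent linear forms $t=(t_1,\dots,t_{mn})$. The stack $\check X_m$ is the formal completion of $M^{m+1}$ along $\delta(X)$, whose ideal $(t)+(\mathrm{pr}_0^*I)$ is of Fr\'echet type. Apply Proposition \ref{prop:formal} to both. It identifies $\QC(\check M_m)$ with the $(t)$-complete modules $F$ on $M^{m+1}$, and shows that $L_m$ is a reflection onto those $F$ which are also $(\mathrm{pr}_0^*I)$-complete.

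Let $F$ be $(t)$-complete and $f\in I$. The module $\T_{\mathrm{pr}_0^*f}F$ is again $(t)$-complete. Since $K(t)$ is perfect and resolves $\delta_*\cO_M$, we have
$$K(t)\otimes\T_{\mathrm{pr}_0^*f}F\simeq\T_{\mathrm{pr}_0^*f}(K(t)\otimes F)\simeq\delta_*\T_f(\delta^*F).$$
By Lemma \ref{lem:nak}, $F$ is $(\mathrm{pr}_0^*I)$-complete if and only if $\delta^*F$ is $I$-complete.

So $L_m$ is a reflection onto the objects whose restriction along the diagonal $M\to\check M_m$ is $I$-complete. The diagonals commute with all simplicial maps, so the transition functors preserve these subcategories. Their limit consists of the crystals $F$ with $\eta^*F$ $I$-complete. We conclude by Remark \ref{rmk:refl}.
\end{proof}

\section{$\cD$-modules on singular spaces}\label{sec:dmod}

Let $\cD_\cM$ be the sheaf of differential operators locally of finite order, and let $\DMod(\cM)$ be the $\infty$-category of its left modules. The main theorem of \cite[\S14]{Car}, together with the remark that follows it, gives an equivalence $\QC(\cM_{dR})\simeq\DMod(\cM)$ under which $\eta^*$ is the forgetful functor to $\cO_\cM$-modules. We write $\DMod(\cM)_X^\wedge$ and $\DMod(\cM)_X^{\mathrm{tors}}$ for the full subcategories of objects whose underlying $\cO_\cM$-module is complete, respectively torsion, along $X$.

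\begin{theorem}\label{thm:main}
Let $X$ be a closed subscheme of Fr\'echet type of a supermanifold $\cM$. The restriction functor $\DMod(\cM)\to\QC(X_{dR})$ has a fully faithful right adjoint, which gives an equivalence
$$\QC(X_{dR})\simeq\DMod(\cM)_X^\wedge.$$
\end{theorem}

\begin{proof}
Transport Theorem \ref{thm:crys} along Carchedi's equivalence.
\end{proof}

\begin{remark}
In particular, $\DMod(\cM)^\wedge_X$ does not depend on the embedding. Since $\QC((-)_{dR})$ is a sheaf, these $\infty$-categories glue over the charts of any derived orbifold or differentiable space, and the result is its $\infty$-category of crystals.

Completeness is not a condition on supports alone. The skyscraper $\cD_\R$-module $\R((x))$ at the origin is complete along the subscheme $e^{-1/x^2}=0$, but not along $x=0$.
\end{remark}

\subsection{Derived supermanifolds}

Let $s$ be an even section of a vector bundle $V$ of rank $r|0$ on $\cM$, and let $Y$ be its derived zero locus. The direct image of $\cO_Y$ is the Koszul complex $K=(\Lambda^\bullet V^\vee,s)$. Put
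$$\cD_K=K\otimes_{\cO_\cM}\cD_\cM\otimes_{\cO_\cM}K^\vee.$$
This is the sheaf of differential operators on the dg-supermanifold $(\cM,K)$, with differential the commutator with the Koszul differential. It is acyclic away from $|Y|$, so its modules are sheaves on $|Y|$.

The next proof is the Morita argument of Dwyer and Greenlees \cite{DG}. Its algebraic counterparts for $\cD$-modules are in \cite{Yang,Jiang}.

\begin{theorem}\label{thm:koszul}
There are equivalences
$$\QC(Y_{dR})\simeq\Mod_{\cD_K}\simeq\DMod(\cM)_Y^{\mathrm{tors}}.$$
The first identifies $\eta_Y^*:\QC(Y_{dR})\to\QC(Y)$ with restriction of scalars along $K\to\cD_K$.
\end{theorem}

\begin{proof}
Write $\cO=\cO_\cM$ and $\cD=\cD_\cM$. Then $P=K\otimes_\cO\cD$ is a bounded complex of locally free right $\cD$-modules of finite rank. Its dual is $P^\vee=\cD\otimes_\cO K^\vee$, and its endomorphism sheaf is $P\otimes_\cD P^\vee=\cD_K$. The functor
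$$\Phi:\DMod(\cM)\to\Mod_{\cD_K},\qquad\Phi F=P\otimes_\cD F=K\otimes_\cO F,$$
has a left adjoint $\Psi=P^\vee\otimes_{\cD_K}(-)$ and a right adjoint $\Psi'=\mathcal Hom_{\cD_K}(P,-)$. The unit $\mathrm{id}\to\Phi\Psi$ is an equivalence. So $\Psi$ is fully faithful, and hence so is $\Psi'$.

Let $f$ be a local component of $s$. Right multiplication by $f$ on $P$ preserves the filtration by order. It is null-homotopic on the graded pieces $K\otimes_\cO\mathrm{Sym}^kT_\cM$. Hence $P[f^{-1}]=0$. In the same way $P^\vee[f^{-1}]=0$ for left multiplication. It follows that
$$(\Psi N)[f^{-1}]=0,\qquad\T_f\Psi'N\simeq\mathcal Hom_{\cD_K}(P[f^{-1}],N)=0.$$
Thus $\Psi$ takes values in torsion modules and $\Psi'$ in complete modules. By Lemma \ref{lem:nak}, $\Phi$ is conservative on each of these two subcategories. It therefore restricts to an equivalence on each.

Now apply Theorem \ref{thm:main}. The last assertion holds because the pullback to $Y$ of the crystal associated with $F$ is $K\otimes_\cO F$.
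\end{proof}

\begin{corollary}\label{cor:dsm}
Let $X$ be any derived supermanifold, embedded in $\cM=\R^{n|q}$ as in Example \ref{ex:types}. Let $K$ be the Koszul complex of the even members of a finite set of homogeneous generators of its ideal. Then
$$\QC(X_{dR})\simeq\DMod(\cM)_X^\wedge\simeq\DMod(\cM)_X^{\mathrm{tors}}\simeq\Mod_{\cD_K}.$$
\end{corollary}

\begin{proof}
Let $Y$ be the derived zero locus of the even generators. The odd generators are nilpotent. So $X_{dR}=Y_{dR}$ as subobjects of $\cM_{dR}$, and $X$ and $Y$ define the same complete modules and the same torsion modules.
\end{proof}

In general $K$ is not the structure sheaf of $X$, and this cannot be avoided.

\begin{example}\label{ex:u}
Let $X=\Spec\R[u]$, with $u$ even of degree $-2$. This is a derived manifold with $X_{dR}=*$, and $\eta_X^*=\R[u]\otimes_\R(-)$. This functor does not preserve the product of the complexes $\R[-2k]$, $k\ge0$: on $H^0$ the comparison map is $\bigoplus_k\R\to\prod_k\R$. Restriction of scalars always preserves products. So there is no map of sheaves of dg-algebras $\cO_X\to\cD$ with $\QC(X_{dR})\simeq\Mod_\cD$ over $\QC(X)$.
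\end{example}

\subsection{Whitney functions and manifolds with corners}

Let $Z$ be a closed subset of a manifold $M$, and let $X$ be defined by the ideal $\cI$ of functions flat on $Z$. Then $\cW=\cO_M/\cI$ is the sheaf of Whitney functions on $Z$. Since $\cI$ is stable under vector fields, $\cD_\cW=\cW\otimes_{\cO_M}\cD_M$ is a quotient algebra of $\cD_M$.

If $Z$ is the closure of its interior, $\cI$ is the ideal of all functions vanishing on $Z$. For instance, a manifold with corners arises in this way, and $\cD_\cW$ is then its usual sheaf of differential operators.

\begin{corollary}
There is an equivalence $\QC(X_{dR})\simeq\Mod_{\cD_\cW}$ over $\QC(X)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:flat}, $\cW\otimes_{\cO_M}\cW\simeq\cW$. In a chart the cosimplicial algebra $B_I^\bullet$ is therefore constant. By Theorem \ref{thm:descent}, a module $F$ is complete along $X$ if and only if $F\to\cW\otimes_{\cO_M}F$ is an equivalence. For a $\cD_M$-module, the target is $\cD_\cW\otimes_{\cD_M}F$. Hence restriction of scalars identifies $\Mod_{\cD_\cW}$ with $\DMod(M)_X^\wedge$. Apply Theorem \ref{thm:main}.
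\end{proof}

\section{A counterexample for arbitrary ideals}\label{sec:counter}

Let $M=\R^2$, with coordinates $(x,y)$, and $R=\Ci(M)$. Put $z_k=(1/k,0)$ for $k\ge1$. Fix a non-principal ultrafilter on the positive integers, and call a set \emph{small} if it is not in the ultrafilter. For a set $c$ of positive integers, let $\fn_c$ be the ideal of functions flat at the origin and at every $z_k$ with $k\notin c$. Define
$$\fn=\bigcup_{c\text{ small}}\fn_c,\qquad I=y\,\fn,\qquad X=\Spec(R/I).$$
We work with any site $\sD$ as in Section \ref{sec:closed} which contains $X$.

The union defining $\fn$ is filtered. By Lemma \ref{lem:flat}, $\fn$ is a flat module and $\fn^2=\fn$. Hence $I\cong\fn$ is flat, and $I^{\otimes d}\simeq I^d=y^d\fn$.

Choose a smooth function $\chi$ supported in the unit disk and equal to $1$ near $0$. The functions $\chi_k(z)=\chi(10k^2(z-z_k))$ have disjoint supports. Each derivative of $\chi_c=\sum_{k\in c}\chi_k$ grows at most polynomially at the origin. So multiplication by $\chi_c$ preserves the smooth functions flat at the origin. Writing $h=\chi_ch+(1-\chi_c)h$, we see that
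\begin{equation}\label{eq:sum}
\fn_{c\cup c'}=\fn_c+\fn_{c'}.
\end{equation}

\begin{lemma}\label{lem:nil}
If a homomorphism of commutative rings $\varphi:R\to A$ sends every element of $I$ to a nilpotent, then $\varphi(I^d)=0$ for some $d$.
\end{lemma}

\begin{proof}
Let $c$ be small. The ideal $y\fn_c$ is of Fr\'echet type. By Proposition \ref{prop:count}, $\varphi$ kills a power of each of its countably generated subideals. It then kills a power of $y\fn_c$; otherwise countably many elements would give products of every length with nonzero image.

Let $d(c)$ be the least $d$ with $\varphi(y^d\fn_c)=0$. By \eqref{eq:sum}, $d(c\cup c')=\max(d(c),d(c'))$. Suppose that $d$ is unbounded on small sets. We can then choose disjoint small sets $c_m$ with $d(c_m)>m$. Indeed, take a small set on which $d$ exceeds both $m$ and $d(c_1\cup\dots\cup c_{m-1})$, and remove $c_1\cup\dots\cup c_{m-1}$ from it. One of the disjoint sets $\bigcup c_{2m}$ and $\bigcup c_{2m+1}$ is small, and $d$ cannot be finite on it. This is a contradiction.
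\end{proof}

Write $j:X_{dR}\to M_{dR}$, and let $j_*$ be the right adjoint of $j^*$ on quasi-coherent sheaves.

\begin{lemma}\label{lem:push}
The map $\cO_M\to\eta^*j_*\cO$ is equivalent to $\cO_M\to\Tot(B_I^\bullet\otimes_R\cO_M)$. Its fiber is $\T_y(\fn\cO_M)$.
\end{lemma}

\begin{proof}
For $T\in\sD$ over $M_{dR}$, let $P_T\in\QC(T)$ be the image of $\cO$ under the right adjoint of $\QC(T)\to\QC(T\times_{M_{dR}}X_{dR})$. Its sections are
$$P_T(U)=\Gamma(U\times_{M_{dR}}X_{dR},\cO).$$
We first show that $\eta^*j_*\cO\simeq P_M$. Let $M_{m,k}$ be the $k$-th infinitesimal neighborhood of the diagonal in $M^{m+1}$. The formal neighborhood of a point in a Euclidean space is the colimit of its infinitesimal neighborhoods \cite[\S10]{Car}. By translation, $\check M_m\simeq\colim_kM_{m,k}$, and so $M_{dR}\simeq\colim_{m,k}M_{m,k}$.

Each projection $\mathrm{pr}:M_{m,k}\to M$ is a map over $M_{dR}$ of the form $M\times\Spec A\to M$, with $A$ a finite-dimensional local algebra. Since $A\otimes_\R(-)$ commutes with limits, $\mathrm{pr}^*P_M\to P_{M_{m,k}}$ is an equivalence. A transition map of the diagram $(M_{m,k})$ followed by a projection is again a projection. Hence the base change maps for all transition maps are equivalences. So the $P_{M_{m,k}}$ define an object of $\QC(M_{dR})$, and it has the universal property of $j_*\cO$.

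Next we compute $P_M$. For any $T\to M$, the fiber of
\begin{equation}\label{eq:amitsur}
\cO_T\to\Tot(B_I^\bullet\otimes_R\cO_T)
\end{equation}
is $\lim_dI^{\otimes d}\otimes_R\cO_T=\lim_dI^d\otimes_R\cO_T$, by \cite[Proposition 2.14]{MNN}. Suppose that $T$ maps to $\widehat M_X$, and let $U\subset|T|$ be open and relatively compact. Each element of $I$ is nilpotent on $U$. By Lemma \ref{lem:nil}, some $I^e$ kills all the homotopy sheaves $\pi_k\cO_T|_U$. The maps $I^{d+e}\otimes_R\pi_k\cO_T\to I^d\otimes_R\pi_k\cO_T$ then vanish on $U$. By flatness these are the maps on homotopy sheaves of our tower.

These sheaves are soft, and $|T|$ is metrizable of finite dimension. So taking homotopy commutes with taking sections over open sets, and the limit of the tower vanishes on $U$. Thus \eqref{eq:amitsur} is an equivalence for all $T\to\widehat M_X$. Passing to the limit by \eqref{eq:univ}, over each open subset of $M$, gives $P_M\simeq\Tot(B_I^\bullet\otimes_R\cO_M)$. Finally, for $T=M$ the fiber of \eqref{eq:amitsur} is $\lim_dy^d\fn\cO_M\simeq\T_y(\fn\cO_M)$.
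\end{proof}

\begin{theorem}\label{thm:counter}
The counit $j^*j_*\cO\to\cO$ is not an equivalence. Consequently $j_*$ is not fully faithful, and $\DMod(M)^\wedge_X\to\QC(X_{dR})$ is not an equivalence.
\end{theorem}

\begin{proof}
Suppose that the counit is an equivalence. Then $\cO\to j_*\cO$ becomes an equivalence after applying $j^*$, and hence after pulling back to $X$. By Lemma \ref{lem:push}, $R/I\otimes_R\T_y(\fn\cO_M)=0$. Since $B=R/\fn$ is an $R/I$-algebra, also $B\otimes_R\T_y(\fn\cO_M)=0$.

Let $\mathcal B=\cO_M/\fn\cO_M$, which is a skyscraper sheaf at the origin. Consider the cofiber sequence
$$\T_y(\fn\cO_M)\to\T_y\cO_M\to\T_y\mathcal B.$$
The middle term is the fiber of $\cO_M\to\lim_d\cO_M/y^d$. By Borel's theorem it is $\fm\cO_M$, where $\fm$ is the ideal of functions flat along $y=0$. This ideal is a flat module, and $\fm=\fm^2\subset\fn\fm$. So $B\otimes_R\T_y\cO_M=0$. Since $B\otimes_RB\simeq B$, we conclude that
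$$\T_y\mathcal B\simeq B\otimes_R\T_y\mathcal B=0.$$

We now exhibit a nonzero section of $\T_y\mathcal B$. Choose $\epsilon_k>0$ with $\|\epsilon_ky^l\chi_k\|_{C^k}\le2^{-k}$ for $0\le l\le k$. The functions
$$h_d=\sum_{k\ge d}\epsilon_k\,y^{k-d}\chi_k,\qquad d\ge1,$$
are smooth, and $h_d-yh_{d+1}=\epsilon_d\chi_d\in\fn$. So they define a class in $H^0\Gamma(M,\T_y\mathcal B)$. The function $h_1$ is flat at no $z_k$, whereas every germ of $\fn\cO_M$ at the origin is flat at infinitely many $z_k$. The class is therefore nonzero, which is a contradiction.

For the last assertion, note that $j_*\cO$ is complete along $X$ by Lemma \ref{lem:push}. It therefore represents the functor $F\mapsto\Map(j^*F,\cO)$ on $\DMod(M)_X^\wedge$. If $j^*$ were an equivalence on this subcategory, the counit at $\cO$ would be an equivalence.
\end{proof}

\end{document}
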